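\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ca}{{\cal A}}
\newcommand{\cb}{{\cal B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ot}{\otimes}
\newenvironment{pf}{\noindent{\it Proof.}}{\hfill$\Box$\medskip}
\begin{document}
\title{STATISTICS AND MATRIX REALIZATION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Marcinek's algebra of states of a charge coupled to $N$ magnetic fluxes is
realized by matrices of least size over a commutative ring. For composite
fermions the Clifford algebra, of size $2^{N/2}$, is replaced by explicit
matrices of size $\lfloor N/2\rfloor+1$, and this is optimal. If the
statistical phase is a root of unity of order $\ell\ge3$, the least size with
traceless generators is exactly $\lceil \ell(N+1)/(\ell+1)\rceil$. Arbitrary
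traces lower it by at most $N/\ell+2\sqrt N$.
\end{abstract}

\section{Introduction}

Exchange statistics can be encoded in a commutation factor on a grading
group, see Ref.~\cite{sch}. In Ref.~\cite{mar} Marcinek used such a factor to
describe a charge in a magnetic field concentrated at $N$ points. His states,
with at most one flux attached at each point, form the algebra $\ca_q(N)$ with
generators $x_1,\dots,x_N$ and relations
\begin{equation}\label{rel}
x_ix_j=q\,x_jx_i\quad(i<j),\qquad x_i^2=0 .
\end{equation}
Here $q=-\exp(\pi i\Phi/\Phi_0)$, where $\Phi$ is the flux and $\Phi_0$ its
quantum. (Our $q$ is minus the parameter of Ref.~\cite{mar}.) He takes
$\Phi=N\Phi_0$, so that $q=-1$ for even $N$, the composite fermions, and $q=1$
for odd $N$, the composite bosons. He then realizes the algebra by
$x_i=\theta_i\ot e_i$ with Clifford generators $e_i$. For even $N$ the
$\theta_i$ commute, and this is an embedding in matrices of size $2^{N/2}$
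over a commutative ring.

We ask how small the matrices can be, for every $N$ and every $q\ne0$. A
{\it realization of size $n$} is an injective unital homomorphism of complex
algebras into $M_n(\Lambda)$, where $\Lambda$ is commutative. Following
Ref.~\cite{mmsw}, it has {\it constant trace} if the trace of every element
lies in $\C$. The Clifford realization has this property. For $q\neq\pm1$ it
means only that the $N$ generators are traceless (Lemma~\ref{trace}). Let
$d_q(N)$ be the least size of a realization of $\ca_q(N)$, and $c_q(N)$ the
least size of one with constant trace.

\begin{theorem}\label{main}
Let $\ell$ be the order of $q$, with $\ell=\infty$ if $q$ is not a root of
unity.

{\rm(a)} For all $N\ge1$,
\begin{equation}\label{formula}
c_q(N)=\begin{cases}
\Bigl\lceil \dfrac{\ell}{\ell+1}\,(N+1)\Bigr\rceil & \text{if } 3\le\ell<\infty,\\[2mm]
\lceil N/2\rceil+1 & \text{if } \ell=2,\\
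N+1 & \text{if } \ell=1 \text{ or } \ell=\infty .
\end{cases}
\end{equation}

{\rm(b)} For all $N\ge1$ we have $d_{-1}(N)=\lfloor N/2\rfloor+1$ and
$d_1(N)=1$.

{\rm(c)} For $q\ne\pm1$ and $N\ge3$,
\begin{equation}\label{bounds}
c_q(N)-\frac N\ell-2\sqrt N\ \le\ d_q(N)\ \le\ \min\{c_q(N),\,N-1\}.
\end{equation}
\end{theorem}

In Sect.~2 we treat an arbitrary commutation factor and identify the least
constant trace size with a nil index. We also show that the ansatz
$\theta_i\ot e_i$ forces exponential size. In Sect.~3 we compute the nil
index, which is the main step. In Sect.~4 we drop the trace condition and give
examples. The exact value of $d_q(N)$ for $q\neq\pm1$ is left open. All our
realizations are faithful, and we draw no conclusion about filling factors.

The closest earlier work concerns $q=-1$, the Grassmann algebra. M\'arki,
Meyer, Szigeti and van Wyk \cite{mmsw} constructed a constant trace
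realization of size $2^{N-1}$ and proved the lower bound in (b). They left
open whether $c_{-1}(3)=3$. Frenkel \cite{fre} found the nil index
$\lceil N/2\rceil+1$ without using embeddings. The middle line of
(\ref{formula}), and (b) for even $N$, follow on combining these results with
a theorem of Procesi \cite{pro}. We give a direct construction for (b) which
covers odd $N$ too. For other roots of unity, generalized Clifford algebras
give size $\ell^{\lfloor N/2\rfloor}$, see Ref.~\cite{jag}. The general theory
of nilpotent algebras gives size $N+1$ for every $q$, see
Refs.~\cite{ber,pro}. To our knowledge the first line of (\ref{formula}) and
the bounds (\ref{bounds}) have no predecessor.

\section{Realization as embedding}

Let $\lambda_{ij}$ be nonzero numbers with $\lambda_{ij}\lambda_{ji}=1$. Let
$\ca=\ca_\lambda$ be generated by $x_1,\dots,x_N$ with
$x_ix_j=\lambda_{ij}x_jx_i$ for $i\ne j$ and $x_i^2=0$. The ordered monomials
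$x_S$, $S\subset\{1,\dots,N\}$, form a basis. We grade $\ca$ by $|S|$ and
write $\ca^+$ for the part of positive degree. The {\it nil index} $\nu$ is
the least $n$ such that $x^n=0$ for all $x\in\ca^+$. Clearly $\nu\le N+1$.

We use the following theorem of Procesi \cite{pro}. Let $R$ be a complex
algebra with a linear map $T$ to its centre such that $T(ab)=T(ba)$,
$T(T(a)b)=T(a)T(b)$ and $T(1)=n$. Let $\chi_a$ be the monic polynomial of
degree $n$ obtained from $T(a),\dots,T(a^n)$ by Newton's formulas. If
$\chi_a(a)=0$ for all $a$, then $R$ embeds in $M_n(\Lambda)$ for some
commutative $\Lambda$, and the embedding carries $T$ to the matrix trace.

\begin{prop}\label{nil}
A constant trace realization of $\ca$ of size $n$ exists if and only if
$n\ge\nu$.
\end{prop}

\begin{pf}
Take such a realization and $x\in\ca^+$. The trace of a nilpotent matrix is
nilpotent, so the complex numbers $\tr x^j$, $j\ge1$, vanish. By Newton's
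formulas the characteristic polynomial of $x$ is $z^n$. Hence $x^n=0$.

Conversely let $n\ge\nu$. Put $T(a)=na_0$, where $a_0$ is the constant term of
$a$. Then $\chi_a(z)=(z-a_0)^n$, so $\chi_a(a)=0$ and Procesi's theorem
applies.
\end{pf}

The ring $\Lambda$ can be written down. Take the entries of $N$ generic
$n\times n$ matrices as generators. Impose the relations of $\ca$ and the
vanishing of the traces of all nonconstant monomials. Every constant trace
realization factors through the resulting map, so this map is injective for
$n\ge\nu$.

There is a consequence for matrices over $\ca$, obtained as in Theorem 2.1 of
Ref.~\cite{mmsw}. Let $a\in M_m(\ca)$ and let $F$ be the characteristic
polynomial of its constant term $a_0$. In $M_{m\nu}(\Lambda)$ we have
$\tr a^j=\nu\tr a_0^j$. So the characteristic polynomial of $a$ is $F^\nu$,
and
\begin{equation}\label{ch}
F(a)^\nu=0 .
\end{equation}
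If $a={\rm diag}(\mu_i+x)$ with distinct $\mu_i\in\C$ and $x\in\ca^+$,
$x^{\nu-1}\ne0$, then $F^\nu$ is the minimal polynomial. Thus (\ref{ch}), with
the value of $\nu$ found in Sect.~3, extends Frenkel's sharp Cayley--Hamilton
identity \cite{fre} from $q=-1$ to every $q$.

The next construction is a variant of the triangular embeddings of nilpotent
algebras \cite{ber}. It uses two diagonal entries in addition.

\begin{prop}\label{tri}
For $N\ge3$ every $\ca_\lambda$ has a realization of size $N-1$.
\end{prop}

\begin{pf}
In terms of matrix units put $P_1=E_{11}$, $P_s=E_{s-1,s}$ for $1<s<N$, and
$P_N=E_{N-1,N-1}$. Then $P_sP_t=0$ unless $t=s$ or $t=s+1$. Let $\Lambda$ have
commuting generators $\xi_{i,s}$, $1\le i,s\le N$, and relations
\[
\xi_{i,s}\xi_{j,s}=0,\qquad \xi_{i,s}\xi_{i,s+1}=0,\qquad
\xi_{i,s}\xi_{j,s+1}=\lambda_{ij}\,\xi_{j,s}\xi_{i,s+1}\quad(i\neq j).
\]
The first relation includes the case $i=j$. The matrices
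$X_i=\sum_s\xi_{i,s}P_s$ satisfy the relations of $\ca$, and
$X_1\cdots X_N=\xi_{1,1}\cdots\xi_{N,N}E_{1,N-1}$.

This product is not zero. Indeed, the linear map which sends
$\xi_{i_1,1}\cdots\xi_{i_N,N}$ to $x_{i_1}\cdots x_{i_N}$, and all other
monomials to zero, kills the defining ideal of $\Lambda$. Finally, every
nonzero ideal of $\ca$ contains $x_1\cdots x_N$: multiply a nonzero element by
the generators missing from one of its monomials of least degree. So
$x_i\mapsto X_i$ is injective.
\end{pf}

Linear size is impossible within the ansatz of Ref.~\cite{mar}.

\begin{prop}
Let $q\ne1$. If $x_i=\theta_i\ot e_i$ is a realization of $\ca_q(N)$ with
$\theta_i\in\Lambda$ and $e_i\in M_n(\C)$, then
$n^2\ge2^{\lfloor N/2\rfloor}$.
\end{prop}

\begin{pf}
Injectivity gives $e_1\cdots e_N\ne0$ and $\theta_i\theta_j\ne0$ for $i<j$, so
$e_ie_j=qe_je_i$. Put $m=\lfloor N/2\rfloor$. We claim that the $2^m$ products
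$e_{\tau_1}\cdots e_{\tau_m}$, with $\tau_a\in\{2a-1,2a\}$, are linearly
independent.

Take a linear relation in which the product indexed by $\rho$ occurs. Let
$j_a$ be the element of $\{2a-1,2a\}$ other than $\rho_a$. For $a=1,\dots,m$
in turn apply the map
\[
z\longmapsto e_{j_a}z-q^{(m-a)-2(a-1)}\,z\,e_{j_a}.
\]
Step $a$ kills the remaining terms with $\tau_a=j_a$. It multiplies the others
on the right by $e_{j_a}$ and by a nonzero multiple of $q^{\pm1}-1$. At the
end we obtain $e_1\cdots e_{2m}=0$, a contradiction.
\end{pf}

\section{Nil index of the algebra of states}

Let $\nu_q(N)$ be the nil index of $\ca_q(N)$. By Proposition~\ref{nil}, part
(a) of the theorem asserts that it equals the right side of (\ref{formula}).
Summing over orderings gives the familiar formula
\begin{equation}\label{power}
\Bigl(\sum_i\alpha_ix_i\Bigr)^m=[m]!\sum_{|S|=m}\Bigl(\prod_{i\in S}\alpha_i\Bigr)x_S,
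\qquad [m]!=\prod_{j=1}^m(1+q^{-1}+\dots+q^{1-j}).
\end{equation}
For $\ell=1$ and $\ell=\infty$ it shows that $(x_1+\dots+x_N)^N\ne0$, so
$\nu_q(N)=N+1$.

For $\ell=2$ the answer is known \cite{fre}. The even and odd parts of
$x\in\ca^+$ commute, and the odd part has square zero. So $x^n$ has no term of
degree below $2n-1$. On the other hand $x_1x_2+x_3x_4+\cdots$, with a last
term $x_N$ if $N$ is odd, has a nonzero $\lceil N/2\rceil$-th power.

For the rest of this section let $3\le\ell<\infty$. By (\ref{power}), every
element $u$ of degree one satisfies $u^\ell=0$. Also, a sum of $m<\ell$
distinct generators has a nonzero $m$-th power. Write
\begin{equation}\label{div}
N+1=k(\ell+1)+r,\qquad 0\le r\le\ell .
\end{equation}
We have to show that $\nu_q(N)=N+1-k=k\ell+r$.

Write $x\in\ca^+$ as $u+y$, where $u$ has degree one and $y$ has only terms of
higher degree. A nonzero word of length $n$ in $u$ and $y$ does not contain
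$u^\ell$. So it contains at least $\lfloor n/\ell\rfloor$ letters $y$, and its
terms have degree at least $n+\lfloor n/\ell\rfloor$. For $n=k\ell+r$ this
exceeds $N$. Hence
\begin{equation}\label{upper}
\nu_q(N)\le k\ell+r .
\end{equation}

To show that this is sharp we study the words
\[
W_k(u,y)=u^{\ell-1}\,(y\,u^{\ell-1})^k ,\qquad \deg u=1,\quad\deg y=2 .
\]
They have degree $N_k=k(\ell+1)+\ell-1$. The following identity shortens them.

\begin{lemma}\label{key}
Let $p=x_ix_j$ with $i<j$. Let $f$, $g$, $h$ be linear combinations of
generators with indices below $i$, strictly between $i$ and $j$, and above
$j$, respectively. Put $U=(f+g+h)^{\ell-1}$. Then
\begin{equation}\label{short}
U\,p\,U=U\sum_{\alpha=1}^{\ell-2}\gamma_\alpha\,f^\alpha h^{\ell-1-\alpha}\,p ,
\end{equation}
where the numbers $\gamma_\alpha$ depend only on $q$ and are all nonzero.
\end{lemma}

\begin{pf}
We have $p(f+g+h)=u'p$ with $u'=q^{-2}f+g+q^2h$, so $UpU=Uu'^{\,\ell-1}p$.
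Since $U(f+g+h)=0$, we have $Ug=-U(f+h)$. Moreover
\[
f^\alpha h^\beta f=q^{-\beta}f^{\alpha+1}h^\beta,\qquad
f^\alpha h^\beta g=q^{\alpha-\beta}gf^\alpha h^\beta,\qquad
hf^\alpha=q^{-\alpha}f^\alpha h .
\]
Therefore
\[
Uf^\alpha h^\beta u'=q^{-\beta}(q^{-2}-q^{\alpha})\,Uf^{\alpha+1}h^\beta
+(q^2-q^{-\beta})\,Uf^\alpha h^{\beta+1}.
\]
Iterating this $\ell-1$ times gives a sum over lattice paths from $(0,0)$ to
the points $(\alpha,\beta)$ with $\alpha+\beta=\ell-1$. The factors in
parentheses have the same product along all paths with a given end. The
remaining powers of $q$ add up to a Gaussian binomial coefficient. So the
coefficient of $Uf^\alpha h^\beta$ is
\[
\gamma_\alpha=\frac{[\ell-1]!}{[\alpha]!\,[\beta]!}\;
\prod_{m=0}^{\alpha-1}(q^{-2}-q^m)\;\prod_{m=0}^{\beta-1}(q^2-q^{-m}).
\]
The fraction is not zero. A factor in either product vanishes exactly when
$m=\ell-2$. This value occurs only if $\alpha=\ell-1$ or $\beta=\ell-1$.
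\end{pf}

\begin{prop}\label{word}
For every $k\ge0$ there are $u$ of degree one and $y$ of degree two in
$\ca_q(N_k)$ with $W_k(u,y)\neq0$.
\end{prop}

\begin{pf}
For $k=0$ take $y=0$ and let $u$ be the sum of all $\ell-1$ generators. For
$k\ge1$ we start from a solution $(v,y)$ with smaller $k$ and add new
generators on both sides of the old ones. Put
\[
V=v^{\ell-1},\qquad Y=yV,\qquad \zeta=q^3 .
\]
The element $Y$ has degree $\ell+1$. So a new generator $e$ satisfies $eY=qYe$
if it precedes the old ones, and $eY=q^{-1}Ye$ if it follows them.

\medskip
\noindent{\it Case 1: $1+\zeta+\dots+\zeta^{k-1}\neq0$.}
Choose $(v,y)$ in $\ca_q(N_{k-1})$ with $VY^{k-1}\ne0$. Add $\ell+1$
generators in the order
\[
s,\ a,\ (\text{old generators}),\ b,\ h_1,\dots,h_{\ell-2}.
\]
Put $h=\sum h_i$, $u=s+v+h$, $U=u^{\ell-1}$ and $p=ab$. As $s^2=0$,
Lemma~\ref{key} gives
\[
UpU=UB,\qquad B=\gamma_1\,s\,h^{\ell-2}p .
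\]
The element $B$ is a nonzero multiple of the product of all new generators.
Two of these precede the old ones and $\ell-1$ follow them, so $BY=\zeta YB$.

Expand $W_k(u,y+p)$. A word without $p$ has degree $N_k$ but does not involve
$a$, so it vanishes. A word with two letters $p$ vanishes too. In each
remaining word replace $UpU$ by $UB$. Every $U$ may then be replaced by $V$,
because $B$ already contains all new generators. We obtain
\[
W_k(u,y+p)=V\sum_{j=0}^{k-1}Y^{k-1-j}BY^j
=(1+\zeta+\dots+\zeta^{k-1})\,VY^{k-1}B\ne0 .
\]

\noindent{\it Case 2: $1+\zeta+\dots+\zeta^{k-1}=0$.}
Then $\zeta\ne1$, $\zeta^k=1$ and $k\ge2$. Choose $(v,y)$ in $\ca_q(N_{k-2})$
with $VY^{k-2}\ne0$. Add $2\ell+2$ generators in the order
\[
s,\ a_1,\ t_1,\dots,t_{\ell-2},\ a_2,\ (\text{old generators}),\
b_1,\ b_2,\ h_1,\dots,h_{\ell-1}.
\]
Put $t=\sum t_i$, $h=\sum h_i$, $u=s+t+v+h$, $U=u^{\ell-1}$ and $p_i=a_ib_i$.
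The two pairs $p_1$ and $p_2$ cross. Lemma~\ref{key} gives $Up_1U=UB_1$ and
$Up_2U=UB_2'$, where
\[
B_1=\gamma_1\,s\,h^{\ell-2}p_1,\qquad
B_2'=\sum_{\alpha=1}^{\ell-2}\gamma_\alpha(s+t)^\alpha h^{\ell-1-\alpha}p_2 .
\]

As in Case 1, a word of $W_k(u,y+p_1+p_2)$ vanishes unless it contains each of
$p_1$ and $p_2$ exactly once. Apply the two identities to such a word,
starting with the pair that stands further to the right. The factor $B_1$
contains $s$ and has degree $\ell-2$ in the $\ell-1$ generators $h_i$. So
$B_2'$ may be replaced by
\[
B_2=\gamma_{\ell-2}\,t^{\ell-2}h\,p_2 .
\]
Since $t^{\ell-2}\ne0$ and $h^{\ell-1}\neq0$, the product $B_2B_1$ is a nonzero
multiple of the product of all new generators. So again every $U$ may be
replaced by $V$. Thus
\[
W_k(u,y+p_1+p_2)=V\sum_{i+m+j=k-2}Y^i\,(B_1Y^mB_2+B_2Y^mB_1)\,Y^j .
\]

Counting new generators on the two sides gives $B_1Y=\zeta YB_1$ and
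$B_2Y=\zeta^{-1}YB_2$. Next we move the factors of $B_1$ to the right through
$B_2$.
\begin{itemize}
\item Each of $s$ and $a_1$ precedes all $\ell+1$ factors of $B_2$, and gives
$q^{\ell+1}$.
\item The factor $b_1$ follows the $\ell-1$ factors of $t^{\ell-2}a_2$ and
precedes $b_2$ and $h$. It gives $q^{3-\ell}$.
\item Each factor $h$ follows the $\ell$ factors of $t^{\ell-2}p_2$ and
commutes with $h$. It gives $q^{-\ell}$.
\end{itemize}
Hence $B_1B_2=q^5B_2B_1$, and
\[
W_k(u,y+p_1+p_2)=\bigl(q^5S(\zeta)+S(\zeta^{-1})\bigr)\,VY^{k-2}B_2B_1,
\qquad S(z)=\sum_{m=0}^{k-2}(k-1-m)z^m .
\]
We have $(1-\zeta)S(\zeta)=k-1-(\zeta+\dots+\zeta^{k-1})=k$, and likewise
$S(\zeta^{-1})=k/(1-\zeta^{-1})=-\zeta k/(1-\zeta)$. The coefficient is
therefore
\[
\frac{k\,q^3(q^2-1)}{1-q^3},
\]
which is not zero because $\ell\ge3$.
\end{pf}

Now let $k$ and $r$ be as in (\ref{div}), and take $x=u+y$ from
Proposition~\ref{word}. Expand $x^{k\ell+\ell-1}$ in $\ca_q(N_k)$. Words with
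more than $k$ letters $y$ have too high a degree. All other words except $W_k$
contain $u^\ell$. So
\[
x^{k\ell+r-1}\,x^{\ell-r}=W_k(u,y)\neq0 .
\]
The second factor has no term of degree below $\ell-r$. Hence the first
contains a monomial of degree at most $N_k-(\ell-r)=N$. Keep $N$ generators,
including those of this monomial, and set the others to zero. The image of $x$
in $\ca_q(N)$ has a nonzero power of exponent $k\ell+r-1$. So equality holds
in (\ref{upper}), and part (a) is proved.

\section{Matrix size for anyons, composite bosons and fermions}

We now allow arbitrary traces, and begin with $q\neq\pm1$.

\begin{lemma}\label{trace}
Let $q\ne\pm1$. In any realization of $\ca_q(N)$, every monomial of degree
$m\ge2$ has trace zero.
\end{lemma}

\begin{pf}
The generator of least index in the monomial commutes with the product of the
others up to the factor $q^{m-1}$. For the next generator the factor is
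$q^{m-3}$. One of these factors differs from $1$, and $\tr(ab)=\tr(ba)$.
\end{pf}

\begin{prop}\label{low}
Let $q\neq\pm1$ and $1\le L\le\min\{\ell,N\}$. If $\ca_q(N)$ has a realization
of size $n$, then
\[
\nu_q(N-L+1)\le n+\lfloor n/L\rfloor .
\]
\end{prop}

\begin{pf}
Let $\cb\cong\ca_q(N-L+1)$ be generated by $x_L,\dots,x_N$, and put
$w=x_1\cdots x_{L-1}$. Let $\sigma$ be the automorphism of $\cb$ which
multiplies degree $j$ by $q^j$. Then $x_ib=\sigma(b)x_i$ for $i<L$ and
$b\in\cb$.

Fix $x\in\cb^+$, with characteristic polynomial $R(z)=\sum_{j=0}^nR_jz^j$,
where $R_j\in\Lambda$ and $R_n=1$. By Lemma~\ref{trace} and Newton's formulas,
every element of $\cb^+$ with the same linear part as $x$ has the same
characteristic polynomial. This applies to
\[
b=\sigma^{-m}\bigl(q^m(x+\epsilon x^2)\bigr),\qquad \epsilon\in\C,\quad 0\le m<L .
\]
The Cayley--Hamilton theorem now gives
\[
0=x_1\cdots x_m\,R(b)\,x_{m+1}\cdots x_{L-1}=R\bigl(q^m(x+\epsilon x^2)\bigr)\,w .
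\]
Put $I=\lfloor n/L\rfloor$. Take the coefficient of $\epsilon^i$ and multiply
it on the left by $x^{I-i}$. We obtain
\begin{equation}\label{system}
\sum_{j=0}^n\binom ji\,q^{mj}\,R_j\,x^{j+I}w=0,\qquad 0\le i\le I,\quad 0\le m<L .
\end{equation}

The numbers $q^m$ are distinct. So the sequences $j\mapsto\binom jiq^{mj}$
span all solutions of the linear recurrence with characteristic polynomial
$\prod_m(z-q^m)^{I+1}$. Its order is $L(I+1)\ge n+1$. Therefore some
combination of these sequences equals $0$ for $0\le j<n$ and $1$ for $j=n$.
The same combination of the equations (\ref{system}) reads $x^{n+I}w=0$.
Multiplication by $w$ is injective on $\cb$, so $x^{n+I}=0$.
\end{pf}

The upper bound in (\ref{bounds}) follows from the definitions and
Proposition~\ref{tri}. For the lower bound take $n=d_q(N)<N$. Formula
(\ref{formula}) gives $\nu_q(N-L+1)\ge c_q(N)-(L-1)$. So
Proposition~\ref{low} yields
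\[
c_q(N)-d_q(N)\le L-1+\frac NL .
\]
The choice $L=\min\{\ell,\lceil\sqrt N\rceil\}$ proves part (c).

In particular $d_q(N)/N\to1$ if $q$ is not a root of unity. For fixed
$3\le\ell<\infty$, Proposition~\ref{low} with $L=\ell$ gives
\[
\Bigl(\frac{\ell}{\ell+1}\Bigr)^2\le\liminf_{N\to\infty}\frac{d_q(N)}N
\le\limsup_{N\to\infty}\frac{d_q(N)}N\le\frac{\ell}{\ell+1}.
\]
The left side is at least $9/16$. Thus for large $N$ every anyonic phase needs
larger matrices than the fermionic one.

For composite bosons, $q=1$, the algebra is commutative and $d_1(N)=1$.

For composite fermions, $q=-1$, put $n=\lfloor N/2\rfloor+1$, so that
$N\le2n-1$. We use a matrix with anticommuting entries, an idea taken from
Rosset's proof of the Amitsur--Levitzki theorem \cite{ros}. Let
$\eta_1,\dots,\eta_{2n-1}$ generate a second Grassmann algebra $\cal E$, and
put
\[
X=\sum_{s=1}^n\eta_{2s-1}E_{ss}+\sum_{s=1}^{n-1}\eta_{2s}E_{s,s+1}.
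\]
The only ordering of these $2n-1$ matrix units with nonzero product is
$E_{11}E_{12}E_{22}\cdots E_{nn}$. Hence
$X^{2n-1}=\eta_1\cdots\eta_{2n-1}E_{1n}\neq0$.

In the ordinary tensor product $\ca_{-1}(N)\ot{\cal E}$ the elements
$\xi_{i,s}=x_i\ot\eta_s$ commute, since an exchange produces two signs. Let
$\Lambda$ be the algebra they generate. The map
\begin{equation}\label{ferm}
x_S\longmapsto x_S\ot X^{|S|}
\end{equation}
is a homomorphism into $M_n(\Lambda)$, because $\ca_{-1}(N)$ is graded. It is
injective, because $X^j\ne0$ for $j\le N$. So
$d_{-1}(N)\le\lfloor N/2\rfloor+1$.

The reverse inequality is Proposition 3.3 of Ref.~\cite{mmsw}. By the
Amitsur--Levitzki theorem \cite{al}, the standard polynomial
$\sum_\pi{\rm sgn}(\pi)z_{\pi(1)}\cdots z_{\pi(2m)}$ vanishes on
$M_m(\Lambda)$. If $2m\le N$, its value at $x_1,\dots,x_{2m}$ is
$(2m)!\,x_1\cdots x_{2m}\neq0$. So there is no realization of size $m\le N/2$.
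This proves part (b) and completes the proof of Theorem~\ref{main}.

\medskip
We end with examples. For $N=4$ the realization (\ref{ferm}) is
\[
x_i\longmapsto\begin{pmatrix}
\xi_{i,1}&\xi_{i,2}&0\\ 0&\xi_{i,3}&\xi_{i,4}\\ 0&0&\xi_{i,5}
\end{pmatrix},
\qquad \xi_{i,s}\xi_{j,t}=-\xi_{j,s}\xi_{i,t}.
\]
For $N=20$ it has size $11$, where the Clifford realization has size $1024$.
For $N=3$ we have $d_{-1}(3)=2$ and $c_{-1}(3)=3$. The latter answers the
question in Remark 3.5 of Ref.~\cite{mmsw}.

Finally let $\ell=3$ and $N=6$. Case 1 of Proposition~\ref{word} gives
$u=x_1+x_3+x_4+x_6$ and $y=x_2x_5$. Direct expansion yields
\[
(u+y)^5=u^2yu^2=3q^2\,x_1x_2x_3x_4x_5x_6\neq0,
\]
in agreement with $c_q(6)=6$. One more generator costs nothing, since
$c_q(7)=6$ as well.

\begin{thebibliography}{99}
\bibitem{sch} M. Scheunert, Generalized Lie algebras, {\em J. Math. Phys.}
{\bf 20}, 712 (1979).
\bibitem{mar} W. Marcinek, Topology and quantization, arXiv preprint, May 1997.
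\bibitem{mmsw} L. M\'arki, J. Meyer, J. Szigeti, L. van Wyk, Matrix
representations of finitely generated Grassmann algebras and some
consequences, {\em Israel J. Math.} {\bf 208}, 373 (2015), arXiv:1307.0292.
\bibitem{fre} P. E. Frenkel, Polynomial identities for matrices over the
Grassmann algebra, {\em Israel J. Math.} {\bf 220}, 791 (2017),
arXiv:1511.05540.
\bibitem{pro} C. Procesi, A formal inverse to the Cayley--Hamilton theorem,
{\em J. Algebra} {\bf 107}, 63 (1987).
\bibitem{jag} R. Jagannathan, On generalized Clifford algebras and their
physical applications, arXiv:1005.4300.
\bibitem{ber} G. M. Bergman, Embedding rings in completed graded rings 1.
Triangular embeddings, {\em J. Algebra} {\bf 84}, 14 (1983).
\bibitem{ros} S. Rosset, A new proof of the Amitsur--Levitski identity,
{\em Israel J. Math.} {\bf 23}, 187 (1976).
\bibitem{al} S. A. Amitsur, J. Levitzki, Minimal identities for algebras,
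{\em Proc. Amer. Math. Soc.} {\bf 1}, 449 (1950).
\end{thebibliography}
\end{document}
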